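\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathbb L}
\newcommand{\G}{\mathbb G^{\Omega}}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Failure of the Brezis--Strauss theorem]{Failure of the Brezis--Strauss theorem for the bilaplacian and for nonlocal operators of order larger than two}
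\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<s\le1$, the Dirichlet problem for $(-\Delta)^su+g(u)=f$ has exactly one solution for every continuous nondecreasing $g$ with $g(0)=0$ and every $f\in L^1$. We prove that this is false for every $s>1$ in high dimensions. Our main result is that existence itself fails when $1<s\le2$: there is a smooth, odd, increasing $g$, with growth arbitrarily close to $|t|^{N/(N-2s)}$, such that for generic $f\in L^1$ the equation has no solution in any ball, whatever the boundary or exterior condition. For the bilaplacian this holds in all dimensions $N\ge11$. For $g(t)=|t|^{p-1}t$ we show that uniqueness fails for every $s>1$ in high dimensions (for $N\ge9$ if $s=2$), and that for $s>2$ the solutions with a given datum can be dense in $L^1$.

\medskip
\noindent\textit{Keywords: bilaplacian, fractional Laplacian, Green operator, Kato's inequality, weak-dual solutions, $L^1$ data, convex integration.}

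\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35J61, 35J30, 35R11, 35A01, 35A02.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
(-\Delta)^su+g(u)=f,
\end{equation}
where $g:\R\to\R$ is continuous and nondecreasing, $g(0)=0$, and $f$ is merely integrable. For $s\le1$ the Dirichlet problem is well posed however fast $g$ grows, and this is the starting point of the theory of absorption problems with measure data. We show that the restriction $s\le1$ cannot be relaxed.

\subsection*{Overview of the literature}
The case $s=1$ is the theorem of Brezis and Strauss \cite{BS}. Measure data were studied by B\'enilan and Brezis \cite{BB}, and Baras and Pierre \cite{BP} characterized the admissible measures for power absorption by Bessel capacities. For $s<1$, the restricted fractional Laplacian was treated by Chen and V\'eron \cite{CV} and the spectral one by Abatangelo and Dupaigne \cite{AD}.

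Huynh and Nguyen \cite{HN} unified the nonlocal results using the weak-dual solutions of Bonforte and V\'azquez \cite{BV}. Both this notion of solution and their compactness theorem involve only the Green function. Their existence and uniqueness theorem for integrable data \cite[Corollary 3.4]{HN} also uses Kato's inequality, which comes from the form of the operator. It is natural to ask whether a positive Green function with the same bounds would be enough. The powers $s>1$ of the Dirichlet Laplacian are the basic test case, since they have such Green functions but no Kato inequality.

For operators of higher order, monotonicity methods solve the equation when $f$ lies in the dual of the energy space \cite{BBr}. Tomi \cite{To} obtained classical solutions of fourth order equations from a maximum principle for a combination of $(\Delta u)^2$ and the primitive of $g$; see \cite{GGS}. Liouville theorems for distributional solutions are given in \cite{DM}. On the linear side, Maz'ya \cite{Ma} proved that biharmonic capacitary potentials take values between $0$ and $2$ when $5\le N\le7$. Li \cite{Li} recently showed that they can exceed $2$ when $N\ge9$, and deduced the existence of unbounded solutions in irregular domains. We know of no earlier example in which \eqref{eq:main} is not solvable for an integrable $f$.

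\subsection*{Contributions}
The results, stated in Section \ref{sec:results}, are of two kinds.

(i) For $1<s\le2$ and large $N$, we construct a smooth increasing $g$ for which \eqref{eq:main} is nowhere locally solvable for generic $f\in L^1$.

(ii) For every $s>1$ and large $N$, we prove nonuniqueness for power absorption.

Both come from comparing $\norm f_{L^1}$ with the \emph{net mass} $m=\int(f-g(u))$, which determines the behavior of $u$ at large distances. If $s\le1$, Kato's inequality gives $|m|+\norm{g(u)}_{L^1}\le\norm f_{L^1}$. If $s>1$, the absorption can overshoot so much that $|m|>\norm f_{L^1}$. Repeating such an amplification on finer and finer scales produces many solutions, which gives (ii).

For (i) we tune the nonlinearity to the exact threshold of amplification. At the threshold, mass can cross many scales almost without loss while making a definite contribution to $\norm{g(u)}_{L^1}$. Hence small data can force a large absorption term. Since nothing is amplified, no other solution can avoid this.

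\subsection*{Organization of the paper}
Section \ref{sec:setting} describes the setting and Section \ref{sec:results} contains the main results. The threshold nonlinearity is found in Section \ref{sec:profiles}, and its action at high amplitudes is studied in Section \ref{sec:compact}. Nonexistence is proved in Section \ref{sec:nonex} and nonuniqueness in Section \ref{sec:nonuniq}. Appendix \ref{app} contains the examples of amplification.

\section{Main assumptions and examples}\label{sec:setting}

\subsection{Main assumptions}
Throughout, $s>1$ and $N>2s$. We write $\M$ for the finite signed measures on $\R^N$, with the total variation norm $\norm\cdot$. Integrable functions are extended by zero and regarded as elements of $\M$. The Riesz potential $\I=(-\Delta)^{-s}$ is convolution with $I(x)=\kappa_{N,s}|x|^{2s-N}$. Put
\[
p_*=\frac N{N-2s},\qquad \norm v_*=\sup_{0<|E|<\infty}|E|^{\frac1{p_*}-1}\int_E|v|\,dx .
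\]
We recall the Marcinkiewicz estimates
\begin{equation}\label{eq:marc}
\norm{\I F}_*\le C\norm F,\qquad |\{|v|>t\}|\le(\norm v_*/t)^{p_*}.
\end{equation}
Fix $1<q_0<\min\{p_*,N/(2s)\}$ and define $q$ by $1/q=1/q_0-2s/N$. Then $q>p_*$ and $\I:L^{q_0}\to L^q$ is bounded.

The mean of $|e-y|^{2s-N}$ over $|y|=1$, for a unit vector $e$, is a Beta integral. It equals $1/\Lambda_{N,s}$, where
\begin{equation}\label{eq:Lambda}
\Lambda_{N,s}=\frac{\Gamma(s)\,\Gamma(\frac N2+s-1)}{\Gamma(2s-1)\,\Gamma(\frac N2)} .
\end{equation}
Note that $\Lambda_{N,2}=N/4$, and that $\Lambda_{N,s}\to\infty$ as $N\to\infty$ because $s>1$.

Nonexistence will be proved for the following very weak notion of solution.

\begin{definition}
Let $B$ be an open ball. A function $u\in L^1(B)$ is a \emph{local solution} of \eqref{eq:main} in $B$ if $g(u)\in L^1(B)$ and
\[
u-\I[(f-g(u))\1_B]\in L^\infty_{\rm loc}(B).
\]
\end{definition}

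Such a function is also a local solution in every ball $B'\Subset B$, and it belongs to $L^{q_0}(B')$ by \eqref{eq:marc}.

\subsection{Some examples}\label{sec:examples}
\textbf{The bilaplacian.} Suppose $u,g(u)\in L^1_{\rm loc}(O)$ and $\Delta^2u+g(u)=f$ in $\mathcal D'(O)$. Then $u$ is a local solution in every ball $B\Subset O$, because the difference in the definition is biharmonic in $B$.

\textbf{The spectral fractional Laplacian.} Let $\Omega$ be a bounded $C^2$ domain, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\L$ be the $s$-th power of the Dirichlet Laplacian in $\Omega$. For $s=2$ this is $\Delta^2$ with Navier conditions. Its inverse $\G$ has the kernel $G^\Omega=\Gamma(s)^{-1}\int_0^\infty t^{s-1}p_\Omega(t,\cdot,\cdot)\,dt$, where $p_\Omega$ is the Dirichlet heat kernel. The two-sided bounds for $p_\Omega$ in \cite{Zh} give
\begin{equation}\label{eq:green}
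G^\Omega(x,y)\asymp|x-y|^{2s-N}\min\Big\{1,\frac{\delta(x)}{|x-y|}\Big\}\min\Big\{1,\frac{\delta(y)}{|x-y|}\Big\},
\end{equation}
which has the form assumed in \cite{HN}. The difference between the free and the Dirichlet heat kernels is nonnegative, at most $Ct^{-N/2}$, and bounded in $t$ on compact subsets of $\Omega\times\Omega$. Therefore
\begin{equation}\label{eq:regular}
I(x-y)-G^\Omega(x,y)\ \text{ extends to a nonnegative continuous function on }\Omega\times\Omega .
\end{equation}
As in \cite{HN}, $u$ is a \emph{weak-dual solution} of
\begin{equation}\label{eq:bvp}
\L u+g(u)=f\quad\text{in }\Omega
\end{equation}
if $u,g(u)\in L^1(\Omega,\delta)$ and $u+\G[g(u)]=\G[f]$. By \eqref{eq:green} and \eqref{eq:regular}, a weak-dual solution is a local solution in every ball $B\Subset\Omega$.

\section{Main results and comparison with related works}\label{sec:results}

\subsection{Nonexistence}

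\begin{theorem}\label{thm:nonex}
For every $s\in(1,2]$ there is an integer $N_s$, with $N_2=11$, such that the following holds for $N\ge N_s$. Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. Then there exist an odd function $g\in C^\infty(\R)$ with
\begin{equation}\label{eq:growth}
g'\ge1,\qquad |g(t)|\le|t|+w(|t|)\,|t|^{p_*},
\end{equation}
and a dense $G_\delta$ subset $\mathcal N$ of $L^1(\R^N)$, such that for $f\in\mathcal N$ equation \eqref{eq:main} has no local solution in any ball.
\end{theorem}

By Subsection \ref{sec:examples}, this has the following consequence.

\begin{corollary}
With $g$ as in Theorem \ref{thm:nonex} and $f\in\mathcal N$, problem \eqref{eq:bvp} has no weak-dual solution in any bounded $C^2$ domain. If $s=2$, then $\Delta^2u+g(u)=f$ has no distributional solution in any nonempty open subset of $\R^N$.
\end{corollary}

We add three comments.

(a) The range $s\le1$ of the existence results in \cite{BS,CV,AD,HN} is sharp. Positivity of the Green function, estimate \eqref{eq:green} and the resulting compactness of $\G$ do not imply solvability.

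(b) The nonexistence results of \cite{BB,BP} concern measures concentrated on sets of zero capacity. Here the datum is a function, so it charges no such set.

(c) The function $g$ is not explicit and is not a power. We do not know whether existence can fail for a power or for $s>2$, and we do not claim that $N_s$ is optimal.

\subsection{Nonuniqueness for power absorption}
In the next two theorems $g(t)=|t|^{p-1}t$ and $\Omega$ is any bounded $C^2$ domain.

\begin{theorem}\label{thm:nonuniq}
Let $s>1$, $\Lambda_{N,s}>2$ and $p>p_*$. Then there is $f\in L^1(\Omega)$ for which \eqref{eq:bvp} has two distinct weak-dual solutions in $L^p(\Omega)$. This applies to every $s>1$ if $N$ is large, and to $s=2$ if $N\ge9$.
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $s>2$, let $N$ be large enough, and let $p=1+4s/N$. Then for every $f\in L^1(\Omega)$, including $f=0$, the weak-dual solutions of \eqref{eq:bvp} that lie in $L^p(\Omega)$ are dense in $L^1(\Omega)$.
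\end{theorem}

The number $\Lambda_{N,s}$ is the value at the origin of the potential of the uniform measure on the unit sphere, normalized to equal $1$ on the sphere. Thus the condition $\Lambda_{N,s}>2$ expresses the linear phenomenon used by Li \cite{Li}. The proofs of the last two theorems are a form of convex integration; compare \cite{DS} and, for very weak solutions of the $p$-Laplace equation, \cite{CT}.

\section{Kato's inequality and neutral profiles}\label{sec:profiles}

A \emph{profile} is an odd nondecreasing function $h\in C^\infty(\R)$ that has bounded derivative and vanishes on $[-1,1]$. For $F\in\M$ put
\[
\T_hF=F+h(\I F).
\]
Thus $u=\I F$ solves $(-\Delta)^su+h(u)=\T_hF$, with net mass $\int dF$.

\begin{lemma}\label{lem:stab}
For every profile $h$ and every $M>0$ there is $C$ such that
\[
C^{-1}\norm{F-F'}\le\norm{\T_hF-\T_hF'}\le C\norm{F-F'}\qquad\text{whenever }\norm F,\norm{F'}\le M .
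\]
\end{lemma}

\begin{proof}
Let $Z=F-F'$, $R=\T_hF-\T_hF'$ and $E=\{|\I F|>1\}\cup\{|\I F'|>1\}$. Then $|E|\le CM^{p_*}$ and
\[
Z+SZ=R,\qquad SZ:=V\,\I Z,
\]
for a function $V$ with $0\le V\le\norm{h'}_\infty\1_E$. By \eqref{eq:marc}, $S$ is bounded on $\M$, which gives the upper bound.

The operator $\1_E\I$ maps $\M$ into $L^{q_0}(E)$. By Young's inequality it maps $L^a(E)$ into $L^b(E)$ if $0\le1/a-1/b<2s/N$. So for some $k=k(N,s)$, the operator $Q=\sqrt V\,\I S^{k-1}$ is bounded from $\M$ to $L^2(E)$. All these bounds depend only on $h,M,N,s$. The function $y=QZ$ satisfies
\[
y+\sqrt V\,\I[\sqrt V y]=QR .
\]
The Riesz kernel is positive definite, so $\norm y_{L^2}\le\norm{QR}_{L^2}\le C\norm R$. The lower bound now follows from $Z=\sum_{i<k}(-S)^iR+(-1)^k\sqrt Vy$.
\end{proof}

For every $F\in\M$ there are $F_n\in C_c^\infty(\R^N)$ with
\begin{equation}\label{eq:approx}
\int F_n\,dx\to\int dF,\qquad \limsup_{n\to\infty}\norm{\T_hF_n}\le\norm{\T_hF}.
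\end{equation}
Indeed, by Lemma \ref{lem:stab} we may assume that $F$ has compact support. Take $F_n=\eta_n*F$ with standard mollifiers $\eta_n$. Then $\I F_n\to\I F$ in $L^1_{\rm loc}$, and the functions $h(\I F_n)$ vanish outside a fixed ball. Hence $\T_hF_n-\eta_n*\T_hF\to0$ in $L^1$.

The next lemma is a Kato inequality for the system obtained by factoring $(-\Delta)^s$ as a square. It uses the square root of an auxiliary function of Tomi's type \cite{To}. This is the only place where $s\le2$ is needed.

\begin{lemma}\label{lem:kato}
Let $1<s\le2$ and let $h$ be a profile that is convex on $[0,\infty)$. Then $|\int F\,dx|\le\norm{\T_hF}$ for all $F\in C_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Let $H(t)=\int_0^th$. For $t\ge0$ we have $h(t)^2=2\int_0^thh'\le2H(t)h'(t)$, so $\sqrt{2H}$ is convex on $\R$. Consequently, for $k>0$, the smooth function
\[
\Phi(u,v)=\big(k^2+v^2+2H(u)\big)^{1/2}
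\]
is convex on $\R^2$. Let $A=(-\Delta)^{s/2}$, $u=\I F$ and $v=A^{-1}F$, so that $Au=v$ and $Av=F$. Since $s/2\le1$, convexity gives the pointwise inequality
\[
A[\Phi(u,v)]\le\Phi_uAu+\Phi_vAv=\frac{v\,(h(u)+F)}{\Phi(u,v)}\le|\T_hF| .
\]
The function $\T_hF$ has compact support. Take $\xi\in C_c^\infty$ with $\xi\ge|\T_hF|$. Since $\Phi(u,v)-k$ vanishes at infinity, the maximum principle yields $\Phi(u,v)-k\le A^{-1}\xi$. Letting $k\to0$ we get $|A^{-1}F|\le A^{-1}\xi$. Multiplying by $|x|^{N-s}$ and letting $|x|\to\infty$ gives $|\int F|\le\int\xi$. It remains to take the infimum over $\xi$.
\end{proof}

Without convexity the conclusion fails. The following example is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:step}
For $s>1$ there is $N_s$, with $N_2=11$, such that for $N\ge N_s$ one can find $a>0$ and a compactly supported $F\in\M$ with
\[
\norm{F+a\sgn(\I F)\1_{\{|\I F|>2\}}}<\Big|\int dF\Big| .
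\]
\end{lemma}

\begin{proposition}[A neutral profile]\label{prop:neutral}
Let $1<s\le2$ and $N\ge N_s$. There is a profile $h$ with the following properties.
\begin{itemize}
\item[(N1)] $|\int dF|\le\norm{\T_hF}$ for every $F\in\M$.
\item[(N2)] For every $\eps>0$ there is $F\in C_c^\infty(\R^N)$ with
\[
\int F\,dx>0,\qquad \norm{\T_hF}<\int F\,dx+\eps\norm{h(\I F)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Approximate the step function in Lemma \ref{lem:step}, pointwise and boundedly, by bounded profiles that vanish on $[-2,2]$. By dominated convergence, the strict inequality of that lemma holds for one of them, say $\sigma$. It persists for $\sigma+h_0$, where $h_0$ is a small multiple of a profile that is convex on $[0,\infty)$ and positive on $(1,\infty)$. Note that $|\sigma|\le K|h_0|$ for some $K$.

For $0\le\theta\le1$ put $h_\theta=h_0+\theta\sigma$ and
\[
e(\theta)=\sup\left\{\frac{|\int F\,dx|-\norm{\T_{h_\theta}F}}{\norm{h_0(\I F)}}:\ F\in C_c^\infty(\R^N),\ h_0(\I F)\not\equiv0\right\}.
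\]
Each quotient is at most $1+K$ and is $K$-Lipschitz in $\theta$. So $e$ is finite and continuous. Lemma \ref{lem:kato} gives $e(0)\le0$, and \eqref{eq:approx} gives $e(1)>0$. Choose $\theta$ with $e(\theta)=0$ and let $h=h_\theta$.

Then (N1) holds for $F\in C_c^\infty$, the case $h_0(\I F)\equiv0$ being trivial. It extends to $\M$ by \eqref{eq:approx}. Since the supremum is $0$ and $|h_0|\le|h|$, there is $F\in C_c^\infty$ with $\norm{\T_hF}<|\int F|+\eps\norm{h(\I F)}$. After a small perturbation, and a change of sign if necessary, $\int F>0$.
\end{proof}

\section{Compactness at high amplitudes}\label{sec:compact}

From now until the end of Section \ref{sec:nonex}, $h$ is the profile of Proposition \ref{prop:neutral}. For $\lambda,t>0$ put $\ell=(\lambda/t)^{1/(N-2s)}$ and
\[
h_{\lambda,t}(v)=t\ell^{-2s}h(v/t),\qquad F_{\lambda,t}(x)=\lambda\ell^{-N}F(x/\ell),
\]
with the corresponding definition for measures. Then
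\[
\norm{F_{\lambda,t}}=\lambda\norm F,\qquad \I F_{\lambda,t}(x)=t\,\I F(x/\ell),\qquad \T_{h_{\lambda,t}}F_{\lambda,t}=(\T_hF)_{\lambda,t}.
\]
Hence (N1) holds for $h_{\lambda,t}$, and so does Lemma \ref{lem:stab}, with a constant independent of $t$. The function $h_{\lambda,t}$ vanishes on $[-t,t]$, and $\Lip h_{\lambda,t}=\norm{h'}_\infty(t/\lambda)^{p_*-1}$.

Let $D$ be an open ball of radius at most $1$. For a finite measure $\mu$ and $\rho>0$ define
\[
\norm\mu_D=\sup\Big\{\int\zeta\,d\mu:\ \Lip\zeta\le1,\ \zeta=0\text{ outside }D\Big\},\qquad
d_{D,\rho}(\mu)=\min_{\norm\nu\le\rho}\norm{\mu-\nu}_D .
\]
We have $\norm\mu_D\le\norm\mu$. On bounded sets of measures, $\norm\cdot_D$ metrizes vague convergence in $D$.

\begin{definition}
Let $u$ be a function and $\mu$ a measure on $D$. The pair $(u,\mu)$ is \emph{$M$-admissible for $h_{\lambda,t}$ in $D$} if $\norm\mu\le M$ and there is $F\in\M$ with
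\[
\norm F\le M,\qquad F=\mu-h_{\lambda,t}(u)\ \text{ in }D,\qquad \norm{u-\I F}_{L^q(D)}\le M .
\]
\end{definition}

We study the limit of $\mu-h_{\lambda,t}(u)$ as $t\to\infty$ with $\lambda$ fixed. This is a concentration-compactness problem \cite{Lions}, related to the reduced limits of Marcus and Ponce \cite{MP}. The first step is to show that it can be localized.

\begin{lemma}\label{lem:local}
Let $t_n\to\infty$ and $h_n=h_{\lambda,t_n}$. Let $(u_n,\mu_n)$ be $M$-admissible for $h_n$ in $D$, with associated measures $F_n$. Let $\nu_n$ be a bounded sequence of measures on $D$ with $\norm{\mu_n-\nu_n}_D\le t_n^{-p_*}$. Suppose that $|F_n|+|\mu_n|+|\nu_n|\to\omega$ vaguely. If $B\Subset D$ is a ball with $\omega(\partial B)=0$, then the measures $Z_n=(\nu_n-h_n(u_n))\1_B$ satisfy
\begin{equation}\label{eq:local}
\norm{\T_{h_n}Z_n-\nu_n\1_B}=\norm{h_n(\I Z_n)-\1_Bh_n(u_n)}\longrightarrow0 .
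\end{equation}
\end{lemma}

\begin{proof}
Suppose that two functions $v,v'$ on a set $S$ are bounded in $\norm\cdot_*$ and that $v-v'=z_1+z_2+z_3$. The difference $h_n(v)-h_n(v')$ vanishes outside a set of measure $O(t_n^{-p_*})$, and $\Lip h_n=O(t_n^{p_*-1})$. Therefore
\begin{equation}\label{eq:three}
\int_S|h_n(v)-h_n(v')|\le C\Big(\norm{z_1}_*+t_n^{\frac{p_*}q-1}\norm{z_2}_{L^q(S)}+t_n^{p_*-1}\norm{z_3}_{L^1(S)}\Big),
\end{equation}
where $C$ depends only on $h,\lambda,N,s$ and the bound for $v,v'$. The functions $u_n$ on $D$ and $\I Z_n$ on $\R^N$ are bounded in $\norm\cdot_*$.

Given $\eps>0$, choose balls $B'\Subset B\Subset B''\Subset D$ with $\omega(\overline{B''}\setminus B')<\eps$. Choose $\chi\in C_c^\infty(B'')$ with $0\le\chi\le1$ and $\chi=1$ near $\overline B$. In $B$ we have $u_n-\I Z_n=z_1+z_2+z_3$, where
\begin{gather*}
z_1=\I\big[(\chi-\1_B)(\nu_n-h_n(u_n))\big],\\
z_2=u_n-\I F_n+\I[(1-\chi)F_n],\qquad z_3=\I[\chi(\mu_n-\nu_n)].
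\end{gather*}
Since $|h_n(u_n)|\le|F_n|+|\mu_n|$ in $D$, we have $\norm{z_1}_*\le C\eps$ for large $n$. The term $z_2$ is bounded in $L^q(B)$. If $|\xi|\le\1_D$, then $\chi\,\I\xi$ is Lipschitz with a constant independent of $\xi$, because $2s>1$. By duality, $\norm{z_3}_{L^1(B)}\le C_\chi t_n^{-p_*}$. Since $q>p_*$, estimate \eqref{eq:three} gives
\[
\limsup_{n\to\infty}\int_B|h_n(u_n)-h_n(\I Z_n)|\le C\eps .
\]

Outside $B$ we apply \eqref{eq:three} with $v=\I Z_n$, $v'=0$, $z_1=\I[Z_n\1_{B\setminus B'}]$, $z_2=\I[Z_n\1_{B'}]$ and $z_3=0$. Again $\norm{z_1}_*\le C\eps$ for large $n$, and $z_2$ is bounded in $L^q(\R^N\setminus B)$. So $\limsup\int_{\R^N\setminus B}|h_n(\I Z_n)|\le C\eps$. As $\eps$ is arbitrary, \eqref{eq:local} follows.
\end{proof}

The next proposition contains all that we need about a single amplitude level. Part (i) says that the level cannot enlarge a small source. Part (ii) says that a suitably concentrated source forces a prescribed response.

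\begin{proposition}\label{prop:level}
Fix $D$ and positive numbers $M,\lambda,\eps$.

{\rm(i)} Let $\rho>0$. For all large $t$, every $M$-admissible pair for $h_{\lambda,t}$ in $D$ with $d_{D,\rho}(\mu)\le t^{-p_*}$ satisfies
\[
d_{D,\rho}\big(\mu-h_{\lambda,t}(u)\big)\le\eps .
\]

{\rm(ii)} Let $F^0\in C_c^\infty(\R^N)$, $\phi=\T_hF^0$, $m=\int F^0$ and $\tau=\norm{h(\I F^0)}>0$. Let $x_1,\dots,x_K\in D$ be distinct, let $\varsigma_i\in\{-1,1\}$, and put
\begin{equation}\label{eq:psit}
\psi^t=\sum_{i=1}^K\varsigma_i\,\phi_{\lambda,t}(\cdot-x_i).
\end{equation}
For all large $t$, every $M$-admissible pair for $h_{\lambda,t}$ in $D$ with $\norm{\mu-\psi^t}_D\le t^{-p_*}$ satisfies
\[
\Big\|\mu-h_{\lambda,t}(u)-\lambda m\sum_{i=1}^K\varsigma_i\delta_{x_i}\Big\|_D\le\eps,\qquad
\int_D|h_{\lambda,t}(u)|\,dx\ge\tfrac12K\lambda\tau .
\]
\end{proposition}

\begin{proof}
Suppose that one of the assertions fails along a sequence $t_n\to\infty$. We are then in the situation of Lemma \ref{lem:local}, with $\norm{\nu_n}\le\rho$ in case (i) and $\nu_n=\psi^{t_n}$ in case (ii). After passing to a subsequence, $\omega$ exists, and $F_n\to F$ and $|\nu_n|\to\bar\nu$ vaguely. In particular $\norm{F_n-F}_D\to0$.

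Call a ball $B\Subset D$ \emph{good} if $\omega(\partial B)=0$. For a given center, all but countably many small radii give good balls. For a good ball, $(\mu_n-\nu_n)(B)\to0$, and hence $\int dZ_n\to F(B)$.

(i) By (N1) and \eqref{eq:local}, $|\int dZ_n|\le|\nu_n|(B)+o(1)$. So $|F(B)|\le\bar\nu(B)$ for every good ball. By differentiation of measures, $|F|\le\bar\nu$ in $D$, and thus $|F|(D)\le\rho$. This gives $d_{D,\rho}(F_n)\to0$, a contradiction.

(ii) Let $B$ be a good ball whose closure contains at most one of the points. If this point is $x_i$, then $x_i\in B$, because $\phi\not\equiv0$ by Lemma \ref{lem:stab} and so $\omega$ has an atom at $x_i$. In that case put $Z_n^0=\varsigma_iF^0_{\lambda,t_n}(\cdot-x_i)$. If there is no such point, put $Z_n^0=0$. For large $n$ we have $\nu_n\1_B=\T_{h_n}Z_n^0$. Hence \eqref{eq:local} and Lemma \ref{lem:stab} give $\norm{Z_n-Z_n^0}\to0$.

It follows that $F=\lambda m\sum\varsigma_i\delta_{x_i}$ in $D$. Moreover, $\1_Bh_n(u_n)=\nu_n\1_B-Z_n=h_n(\I Z_n^0)+o(1)$ in $L^1$, so $\int_B|h_n(u_n)|\to\lambda\tau$ when $x_i\in B$. Thus both inequalities hold for large $n$, a contradiction.
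\end{proof}

\section{Nonexistence for integrable data}\label{sec:nonex}

\begin{proof}[{\sc Proof of Theorem \ref{thm:nonex}}]
Choose balls $D_k$ of radius $1/k$ such that every nonempty open set contains infinitely many of them. The nonlinearity will be
\[
g=\sum_{j\ge0}g_j,\qquad g_0(t)=t,\qquad g_j=h_{\lambda_j,t_j}\quad(j\ge1).
\]
We write $\eps_0=1$ and $\eps_j=t_j^{-p_*}$.

\medskip
\textbf{Step 1. Construction of $g$.} We proceed in stages. Stage $k$ defines the levels $J_{k-1}<j\le J_k$, where $J_0=0$, together with a function $\Psi_k\in C_c^\infty(D_k)$ and a number $\rho_k>0$.

At the start of stage $k$, take $F^0$ from (N2) with $\eps=1/k$. Define $\phi,m,\tau$ as in Proposition \ref{prop:level}(ii), and put $\varkappa=\norm\phi/m$. By (N1) and (N2), $\tau>0$ and
\[
1\le\varkappa<1+\frac\tau{km}.
\]
Choose $L$ so large that the number $b$ defined by
\begin{equation}\label{eq:b}
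\frac{\tau b}{2m}\sum_{i=0}^{L-1}\varkappa^i=1
\end{equation}
is at most $1/k$. Put $J_k=J_{k-1}+L$, and take any $\psi_0\in C_c^\infty(D_k)$ with $\norm{\psi_0}=b$.

Let $1\le i\le L$ and $j=J_{k-1}+i$. Suppose that $\psi_{i-1}\in C_c^\infty(D_k)$ and the levels below $j$ have been defined. Approximate $\psi_{i-1}$ by signed Dirac masses of equal size at distinct points of $D_k$, and write this size as $\lambda_jm$. We can arrange that
\begin{equation}\label{eq:atoms}
\Big\|\psi_{i-1}-\lambda_jm\sum_{l=1}^{K}\varsigma_l\delta_{x_l}\Big\|_{D_k}\le\frac{\eps_{j-1}}2,\qquad K\lambda_jm=\norm{\psi_{i-1}} .
\end{equation}
Put
\[
M_j=C_0\,k\Big(1+\sum_{l<j}\Lip g_l+\sum_{l<k}\norm{\Psi_l}_{L^\infty}\Big),
\]
where the constant $C_0=C_0(N,s)$ is specified in Step 2. Now choose $t_j\ge j$ so large that:
\begin{itemize}
\item[(a)] $\norm{h'}_\infty\lambda_j^{1-p_*}\le2^{-j}w(t_j)$;
\item[(b)] for $\lambda=\lambda_j$ and $t=t_j$, the terms of \eqref{eq:psit} have disjoint supports in $D_k$, and Proposition \ref{prop:level}(ii) holds with $D=D_k$, $M=M_j$, $\eps=\eps_{j-1}/2$;
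\item[(c)] for $\lambda=\lambda_j$, $t=t_j$ and each $l<k$, Proposition \ref{prop:level}(i) holds with $D=D_l$, $\rho=\rho_l$, $M=M_j$, $\eps=\eps_{j-1}/2$.
\end{itemize}
Set $\psi_i=\psi^{t_j}$. Then $\norm{\psi_i}=K\lambda_j\norm\phi=\varkappa\norm{\psi_{i-1}}=\varkappa^ib$.

At the end of the stage put $\Psi_k=\psi_L$ and $\rho_k=\eps_{J_k}/2$. By \eqref{eq:b},
\begin{equation}\label{eq:cost}
\norm{\Psi_k}=b+b(\varkappa-1)\sum_{i=0}^{L-1}\varkappa^i\le\frac3k .
\end{equation}

Since $g_j$ vanishes on $[-t_j,t_j]$, the sum defining $g$ is locally finite. So $g$ is smooth and odd, with $g'\ge1$. Condition (a) gives $|g_j(t)|\le2^{-j}w(|t|)|t|^{p_*}$ for $j\ge1$, which proves \eqref{eq:growth}.

\medskip
\textbf{Step 2. The source $\Psi_k$ forces absorption.} Consider the open set
\[
\mathcal U_k=\big\{f'+\Psi_k+f'':\ f',f''\in L^1(\R^N),\ \norm{f'}_{L^\infty}\le k,\ \norm{f''}<\rho_k\big\}.
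\]
Let $f=f'+\Psi_k+f''\in\mathcal U_k$. Let $u$ be a local solution in a ball $B\supset D_k$ of radius at most $1$, and put $z=u-\I[(f-g(u))\1_B]$. We claim that if
\begin{equation}\label{eq:size}
\norm{g(u)}_{L^1(B)}+\norm u_{L^{q_0}(B)}+\norm z_{L^\infty(D_k)}\le k,
\end{equation}
then
\begin{equation}\label{eq:forced}
\int_{D_k}|g(u)|\,dx\ge1 .
\end{equation}

All the terms $g_j(u)$ have the sign of $u$, so $\sum_j|g_j(u)|=|g(u)|$. Define
\[
\mu_j=\Big(f''-\sum_{l>j}g_l(u)\Big)\1_B .
\]
Then $\mu_{j-1}=\mu_j-g_j(u)\1_B$ and $\norm{\mu_j}\le k+1$. Moreover
\[
u-\I\mu_{j-1}=z+\I\Big[\Big(f'+\Psi_k-\sum_{l<j}g_l(u)\Big)\1_B\Big]\quad\text{in }B .
\]
We use the boundedness of $\I:L^{q_0}\to L^q$, together with \eqref{eq:cost} and \eqref{eq:size}. If $C_0$ is large enough, depending only on $N$ and $s$, we obtain:
\begin{itemize}
\item for $j>J_k$, the pair $(u,\mu_j)$ is $M_j$-admissible for $g_j$ in $D_k$, with $F=\mu_{j-1}$;
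\item for $J_{k-1}<j\le J_k$, the pair $(u,\Psi_k+\mu_j)$ is $M_j$-admissible for $g_j$ in $D_k$, with $F=\Psi_k+\mu_{j-1}$.
\end{itemize}

Since $g(u)\in L^1(B)$ and $\norm{f''}<\rho_k$, we have $\norm{\mu_j}<\rho_k$ for all large $j$. For these $j$, $d_{D_k,\rho_k}(\mu_j)=0$. Downward induction using (c) gives $d_{D_k,\rho_k}(\mu_j)\le\eps_j/2$ for every $j\ge J_k$. In particular,
\[
\norm{\mu_{J_k}}_{D_k}\le\rho_k+\tfrac12\eps_{J_k}=\eps_{J_k}.
\]
This is the case $i=L$ of the inequality
\begin{equation}\label{eq:chain}
\norm{\Psi_k+\mu_j-\psi_i}_{D_k}\le\eps_j,\qquad j=J_{k-1}+i,
\end{equation}
where the $\psi_i$ are the functions of stage $k$. If \eqref{eq:chain} holds for some $i\ge1$, then (b) and \eqref{eq:atoms} show that it holds for $i-1$, and that
\[
\int_{D_k}|g_j(u)|\,dx\ge\tfrac12K\lambda_j\tau=\frac{\tau b}{2m}\,\varkappa^{i-1}.
\]
Summing over $1\le i\le L$ and using \eqref{eq:b}, we obtain \eqref{eq:forced}.

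\medskip
\textbf{Step 3. Conclusion.} For a ball $O$ with rational center and radius, and for $k_0\ge1$, let $\mathcal W(O,k_0)$ be the union of the sets $\mathcal U_k$ with $k\ge k_0$ and $D_k\subset O$. This set is open. It is also dense: if $f'\in L^1\cap L^\infty$, then $f'+\Psi_k\in\mathcal U_k$ for large $k$, and $\Psi_k\to0$ in $L^1$ by \eqref{eq:cost}. By Baire's theorem, the intersection $\mathcal N$ of all the sets $\mathcal W(O,k_0)$ is a dense $G_\delta$ subset of $L^1(\R^N)$.

Suppose that $f\in\mathcal N$ has a local solution $u$ in a ball $B$. Shrinking $B$, we may assume that its radius is at most $1$ and that $u\in L^{q_0}(B)$. Choose a rational ball $O\Subset B$. There are infinitely many $k$ with $D_k\subset O$ and $f\in\mathcal U_k$. Since $z$ is bounded on $O$, condition \eqref{eq:size} holds for all large such $k$. So \eqref{eq:forced} holds on a sequence of balls whose radii tend to zero. This contradicts $g(u)\in L^1(B)$.
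\end{proof}

\section{Nonuniqueness for power absorption}\label{sec:nonuniq}

In this section $g(t)=|t|^{p-1}t$ with $p>p_*$. For $F\in C_c(\R^N)$ we have $\I F\in L^p(\R^N)$, and we write $\T F=F+g(\I F)$. We call $F_1,F_2\in C_c(\R^N)$ an \emph{amplifying pair} if
\[
e:=\norm{\T F_1-\T F_2}<m:=\int(F_1-F_2)\,dx .
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:pairs}
Under the assumptions of Theorem \ref{thm:nonuniq} there is an amplifying pair. Under those of Theorem \ref{thm:dense}, $p>p_*$ and there is an amplifying pair with $F_2=0$.
\end{lemma}

\begin{proposition}\label{prop:ci}
Let $F_1,F_2$ be an amplifying pair. Let $f\in L^1(\Omega)$, $H_1^0,H_2^0\in L^\infty(\Omega)$ and $\eps>0$. Then there are $H_1,H_2\in L^1(\Omega)$ such that the functions $u_j=\G[H_j]$ belong to $L^p(\Omega)$, $\norm{u_j-\G[H_j^0]}\le\eps$, and
\[
R:=H_1+g(u_1)-H_2-g(u_2)-f=0 .
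\]
If $F_2=0$, one can take $H_2=H_2^0$.
\end{proposition}

\begin{proof}
Let $X$ be the set of pairs $H=(H_1,H_2)\in L^1(\Omega)^2$ with $u_j=\G[H_j]\in L^p(\Omega)$. If $F_2=0$ we also require $H_2=H_2^0$. For $A>0$, the metric
\[
d(H,H')=\sum_{j=1,2}\Big(\norm{H_j-H_j'}+\norm{g(u_j)-g(u_j')}+A\norm{u_j-u_j'}\Big)
\]
makes $X$ complete, and $E(H)=\norm R$ is continuous. Put
\[
C_1=\sum_{j=1,2}\big(2\norm{F_j}+\norm{g(\I F_j)}\big),\qquad c=\frac{m-e}{2C_1}.
\]
Ekeland's principle \cite{Ek} gives $H\in X$ such that
\begin{equation}\label{eq:ekeland}
c\,d(H,H^0)\le E(H^0),\qquad E(H')\ge E(H)-c\,d(H,H')\quad\text{for all }H'\in X .
\end{equation}
Since $c$ does not depend on $A$, the first inequality gives the required closeness when $A$ is large. It remains to show that $R=0$.

Suppose not. There is a Lebesgue point of $R$ in $\Omega$, which we take as the origin, such that $R(0)\ne0$ and $\int_\Omega|u_j|^{p-1}|x|^{2s-N}dx<\infty$ for $j=1,2$. We assume $R(0)>0$. In the other case, change the sign of all the perturbations below.

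Let $\beta=2s/(p-1)$, and note that $\beta p<N$. For small $\ell>0$ put
\[
\lambda=\ell^{N-\beta p},\qquad F_{j,\ell}(x)=\ell^{-\beta p}F_j(x/\ell),
\]
so that $\I F_{j,\ell}(x)=\ell^{-\beta}\I F_j(x/\ell)$. Let $B$ be the ball centered at $0$ with $|B|R(0)=m\lambda$. Its radius $r$ satisfies $r\to0$ and $r/\ell\to\infty$ as $\ell\to0$. Define
\[
P_j=F_{j,\ell}-\frac{\1_B}{|B|}\int F_{j,\ell}\,dx,\qquad z_j=\G[P_j],\qquad H_j'=H_j+P_j .
\]

By \eqref{eq:regular}, $|z_j|\le C\lambda(\ell+|x|)^{2s-N}$. Also $z_j(x)/\lambda\to0$ for $x\ne0$, because $P_j$ has integral zero, norm $O(\lambda)$ and shrinking support. Dominated convergence gives
\begin{equation}\label{eq:weak}
\int_\Omega\big(1+|u_j|^{p-1}\big)|z_j|\,dx=o(\lambda).
\end{equation}
Next, $\ell^\beta z_j(\ell y)\to\I F_j(y)$ for every $y$, by \eqref{eq:regular} and because $r/\ell\to\infty$. These functions are dominated by $C(1+|y|)^{2s-N}\in L^p(\R^N)$. Hence
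\begin{equation}\label{eq:core}
\norm{g(z_j)-g(\I F_{j,\ell})}=o(\lambda).
\end{equation}
For every $\eta>0$ one has $|g(a+b)-g(a)-g(b)|\le\eta|b|^p+C_\eta|a|^{p-1}|b|$. Together with \eqref{eq:weak} and \eqref{eq:core}, this yields
\[
g(u_j+z_j)-g(u_j)=g(\I F_{j,\ell})+o(\lambda)\quad\text{in }L^1 .
\]
Therefore $d(H,H')\le C_1\lambda+o(\lambda)$, and the new residual is
\[
R'=R-R(0)\1_B+\T F_{1,\ell}-\T F_{2,\ell}+o(\lambda)\quad\text{in }L^1 .
\]
Since $0$ is a Lebesgue point, $\norm{R-R(0)\1_B}=\norm R-m\lambda+o(\lambda)$. Thus
\[
E(H')\le E(H)-(m-e)\lambda+o(\lambda),
\]
which contradicts \eqref{eq:ekeland} for small $\ell$.
\end{proof}

\begin{proof}[{\sc Proof of Theorems \ref{thm:nonuniq} and \ref{thm:dense}}]
For Theorem \ref{thm:nonuniq}, apply Proposition \ref{prop:ci} with $f=0$, $H_1^0\ne H_2^0$ and small $\eps$. Then $u_1\ne u_2$, and both functions solve \eqref{eq:bvp} with the datum $H_1+g(u_1)=H_2+g(u_2)$.

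For Theorem \ref{thm:dense}, apply it with $F_2=0$ and $H_2^0=0$. Then $u_1$ solves \eqref{eq:bvp} and lies within $\eps$ of $\G[H_1^0]$. Functions of the form $\G[H_1^0]$ include all finite linear combinations of eigenfunctions, so they are dense in $L^1(\Omega)$.
\end{proof}

\appendix
\section{Proof of some results}\label{app}

\begin{proof}[{\sc Proof of Lemma \ref{lem:step}}]
Let $B$ be the unit ball. For $c>2$ put
\[
F=\delta_0-c\,\frac{\1_B}{|B|},\qquad W=|x|^{2s-N}*F .
\]
It suffices to find $c$ and $\vartheta>0$ such that
\begin{equation}\label{eq:stepgoal}
\Big\|F+\frac c{|B|}\sgn(W)\1_{\{|W|>\vartheta\}}\Big\|<c-1 .
\end{equation}
Indeed, one then multiplies $F$ by the constant $2/(\kappa_{N,s}\vartheta)$. We write $r=|x|$.

\emph{The case of large $N$.} Let $a(r,\rho)$ be the mean of $|x-y|^{2s-N}$ over $|y|=\rho$. It is symmetric in $(r,\rho)$. It is nonincreasing in each variable, because $|x|^{2s-N}$ is superharmonic. Hence
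\[
a(r,\rho)\le\min\big\{r^{2s-N},\ \Lambda_{N,s}^{-1}\min\{r,\rho\}^{2s-N}\big\}.
\]
If $r^{N-2s}\le3$ and $\rho\le1$, this gives $r^{N-2s}a(r,\rho)\le\min\{1,3\Lambda_{N,s}^{-1}\rho^{-N}\}$. The mean of the right-hand side over $B$ is
\[
\eta_N=\int_0^1\min\Big\{1,\frac3{\Lambda_{N,s}\,y}\Big\}dy,
\]
which tends to $0$ as $N\to\infty$. Take $c=3$ and $\vartheta=1$. Then
\[
(1-3\eta_N)r^{2s-N}\le W\le r^{2s-N}\ \text{ if }r^{N-2s}\le3,\qquad |W|\le2r^{2s-N}<1\ \text{ otherwise}.
\]
For large $N$ it follows that $W>-1$ everywhere, and that $\{W>1\}$ is a subset of $B$ of measure at least $(1-3\eta_N)^{p_*}|B|$. So the left-hand side of \eqref{eq:stepgoal} is at most $1+3\big(1-(1-3\eta_N)^{p_*}\big)$, which is less than $2$ for large $N$.

\emph{The case $s=2$, $N\ge11$.} A direct computation gives
\begin{align*}
W&=(1-c)r^{4-N}+c\,\frac{N-4}{N+2}\,r^{2-N}&&(r\ge1),\\
W'&=-(N-4)\,r\Big(r^{2-N}-c+c\,\frac{N-2}{N+2}\,r^2\Big)&&(r\le1).
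\end{align*}
For $c$ near $2$, the last bracket is decreasing on $(0,1]$ and equals $1-4c/(N+2)>0$ at $r=1$. So $W$ decreases on $(0,1]$ to $\vartheta:=W(1)=1-6c/(N+2)$. It continues to decrease to a negative minimum and then increases to $0$. When $c=2$,
\[
|\min W|=\frac2{N-2}\Big(\frac{N+2}{2N-4}\Big)^{\frac{N-4}2}<\frac{N-10}{N+2}=\vartheta .
\]
For $N=11$ this inequality reads $(13/18)^7<81/676$, which is true. As $N$ grows, the left-hand side decreases and the right-hand side increases.

The strict inequality persists for some $c>2$. Then $\sgn(W)\1_{\{|W|>\vartheta\}}=\1_B$, and the left-hand side of \eqref{eq:stepgoal} equals $1<c-1$.
\end{proof}

\begin{proof}[{\sc Proof of Lemma \ref{lem:pairs}}]
\emph{The case $\Lambda_{N,s}>2$.} Let $\omega$ be the uniform probability measure on the unit sphere, and let $2<c<\Lambda_{N,s}$. The potential $\I[\delta_0-c\omega]$ is continuous away from $0$, because $2s>1$. It is positive on the sphere by the definition of $\Lambda_{N,s}$.

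Put $\Phi=\eta-c\,\eta*\omega$, where $\eta\ge0$ is a mollifier with small support. Then $\I\Phi>0$ on the support of $\eta*\omega$. Define $V=c\,(\eta*\omega)/\I\Phi$ on this support and $V=0$ elsewhere. Then $0\le V\in C_c(\R^N)$ and
\[
\norm{\Phi+V\,\I\Phi}=\norm\eta=1<c-1=-\int\Phi\,dx .
\]
Since $p'<N/(2s)$, the operator $\I$ is injective on $L^{p'}$, so $\I(C_c)$ is dense in $L^p$. We can therefore choose $F_2\in C_c(\R^N)$ with $g'(\I F_2)$ so close to $V$ in $L^{p'}$ that $\norm{\Phi+g'(\I F_2)\I\Phi}<c-1$. For $F_1=F_2-t\Phi$,
\[
\T F_1-\T F_2=-t\big(\Phi+g'(\I F_2)\I\Phi\big)+o(t)\quad\text{in }L^1 .
\]
So the pair is amplifying for small $t>0$.

\medskip
\emph{The case $s>2$.} We first treat the problem obtained in the limit $N\to\infty$. Put
\[
\mathbb J\Phi(y)=\frac1{\Gamma(s)}\int_0^y(y-z)^{s-1}\Phi(z)\,dz,\qquad \mathbb V\Phi=y^{-2s}\,\mathbb J\Phi .
\]
The operator $\mathbb V$ is bounded on $L^1(1,\infty)$. Let $\phi=\1_{(1,2)}$. In the iterated integral for $\int\mathbb V^j\phi$, with variables $y_0<\dots<y_j$, substitute $x_i=1/y_i$ for $i\ge1$. All powers of the $y_i$ cancel except $y_0^{s-1}y_j^{1-s}\le2^{s-1}$. Hence
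\[
0<\int\mathbb V^j\phi\,dy\le\frac{2^{s-1}}{\Gamma(js+1)} .
\]
So $\Phi_\lambda=\sum_j(-\lambda\mathbb V)^j\phi$ solves $\Phi_\lambda+\lambda\mathbb V\Phi_\lambda=\phi$, and $\lambda\mapsto\int\Phi_\lambda$ is a nonconstant entire function of order at most $1/s<1/2$. By the Phragm\'en--Lindel\"of theorem, it is unbounded on $(0,\infty)$. By density and a change of sign, there are $\lambda>0$ and $\Phi\in C_c^\infty(1,\infty)$ with
\begin{equation}\label{eq:volterra}
\norm{\Phi+\lambda\mathbb V\Phi}_{L^1(0,\infty)}<\int\Phi\,dy .
\end{equation}

Now let $n=N/2$ be large and $p=1+2s/n$. Then $p>p_*$ as soon as $N>4s$. For a radial function $F$ put $F^\sharp(y)=\frac12|S^{N-1}|\,y^{n-1}F(\sqrt y)$. This map preserves integrals and $L^1$ norms. The factorization of the Riesz potential on radial functions \cite{Ru} reads
\[
(\I F)^\sharp=a_N\,\mathbb J[S_NF^\sharp],\qquad S_N\Phi(z)=\int_0^1\Phi(z/\xi)\,d\pi_N(\xi).
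\]
Here $a_N=4^{-s}\Gamma(n-s-1)/\Gamma(n-1)$, and $\pi_N$ is the probability measure on $(0,1)$ with density proportional to $\xi^{n-s-2}(1-\xi)^{s-1}$. The formula can be checked by the Mellin transform: for $s<\operatorname{Re}\zeta<n$, both sides send $F=|x|^{-2\zeta}$ to
\[
4^{-s}\,\frac{\Gamma(\zeta-s)\Gamma(n-\zeta)}{\Gamma(\zeta)\Gamma(n-\zeta+s)}\;y^sF^\sharp .
\]

Define $F_1$ by $F_1^\sharp=A\Phi$, where $A>0$ is determined by $a_N\big(2Aa_N/|S^{N-1}|\big)^{p-1}=\lambda$. With $Y_N=\mathbb J[S_N\Phi]$, we obtain
\[
A^{-1}\norm{\T F_1}=\int_0^\infty\Big|\Phi+\lambda\,y^{-2s(1-1/n)}|Y_N|^{p-1}Y_N\Big|\,dy .
\]
As $N\to\infty$, $\pi_N$ concentrates at $1$ and $\int\xi^{-2s}d\pi_N\to1$. So $S_N\Phi\to\Phi$ pointwise, the supports stay bounded, and $|S_N\Phi(z)|\le C\pi_N((0,z])\le Cz^{2s}$. Hence $Y_N\to\mathbb J\Phi$ pointwise and $|Y_N|\le C\min\{y^{3s},y^{s-1}\}$. For large $N$, the integrand is therefore at most $C(1+y)^{-s}$.

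By dominated convergence, the integral tends to the left-hand side of \eqref{eq:volterra}. Since $\int F_1=A\int\Phi$, the pair $(F_1,0)$ is amplifying for large $N$.
\end{proof}

\end{document}
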